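\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\bd}{\operatorname{bd}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\rk}{\operatorname{rk}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Forced periodic orbits: a converse to Fuller's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37C27; Secondary: 37B30, 37C25, 34A60.}
\keywords{Periodic orbit, Fuller index, combinatorial multivector field, differential inclusion, aperiodic flow.}

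\begin{abstract}
Topological existence proofs for periodic orbits use only rough information about a vector field, such as an enclosure of its values or the directions in which it crosses the faces of a mesh. In dimension at least six, we determine exactly when such information forces a periodic orbit. For a convex differential inclusion the Fuller index is the only obstruction to removing the orbits of all periods at once. In particular, a nonsingular smooth vector field is a uniform limit of continuous vector fields generating aperiodic flows if and only if each of its isolated compact sets of periodic orbits has index zero. A regular multivector field on a triangulated isolating block forces a periodic orbit if and only if some finite class of closed walks has nonzero index, and a single compatible flow avoids all classes which are not forced. No Poincar\'e section is assumed.
\end{abstract}

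\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

One way to study a differential equation rigorously is to cut its phase space into cells, verify in which direction the flow crosses their faces, and discard almost everything else~\cite{BKM}. The resulting finite object is a combinatorial multivector field~\cite{LKMW}. Its closed walks are easy to list, but they need not correspond to periodic orbits. This leads to the basic question of the method: \emph{which combinatorial data force a periodic orbit in every flow that is compatible with them?}

The known answers are sufficient conditions. Building on~\cite{MMM}, Mrozek, Srzednicki, Thorpe, and Wanner~\cite{MSTW} obtained a periodic orbit from a combinatorial Poincar\'e section and a condition on the Conley index. Thorpe and Wanner~\cite{TW} extended this criterion to more general decompositions. Mrozek, Srzednicki, and Wanner~\cite{MSW} used Lefschetz numbers along loops of isolating segments, and proved chaos in the Lorenz system without integrating it. All of these results need a substitute for a section, and they do not say what happens when their hypotheses fail. The analogous question for flows transverse to a foliation was raised by Buckminster and Rosevear~\cite{BR}, who settled it for $C^2$ foliations of finite depth on atoroidal three-manifolds.

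In this paper we give a necessary and sufficient condition in dimension at least six. It rests on a converse to a classical theorem. Fuller~\cite{Fu} assigned an index to every isolated compact set of periodic orbits, and showed that a set of nonzero index survives small perturbations. Seifert's theorem on perturbations of the Hopf flow~\cite{Se} is a special case; see~\cite{CM,Sa} for further developments. We prove that \emph{if all these indices vanish, then a uniformly small perturbation removes every periodic orbit}. The same holds for differential inclusions. For multivector fields this identifies all forced classes of itineraries.

Two earlier techniques remove periodic orbits. The plugs of Wilson~\cite{Wi} and Kuperberg~\cite{Ku} deal with all periods, but they are large modifications and in general violate the prescribed directions. In Nielsen theory, Jezierski~\cite{J1,J2} showed that for each fixed~$k$ a self-map~$f$ of a compact manifold of dimension at least three is homotopic to a map without points of period~$k$, provided that the Nielsen numbers of the~$f^j$ with~$j\mid k$ vanish. Our first step is an analogue of his theorem for flows. It follows his induction on the period, and it cancels pairs of orbits in the spirit of Asimov~\cite{As}.

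The main difficulty is that this step cannot simply be repeated. Cancelling short orbits creates long ones, which may be hyperbolic and then resist all smaller perturbations. We therefore insert finitely many thin \emph{bridges} into the flow. They create no short orbits, but they make all relations among long orbits available at a finer scale, so that the indices vanish at that scale too. Restoring connectivity at each stage of an infinite process is an idea borrowed from controlled topology~\cite{BFMW}. Our homotopies of cycles are directed homotopies in the sense of~\cite{Gr}, and the use of nested enlargements of an inclusion is familiar from the theory of cone fields~\cite{BS}.

The vector fields that we construct are continuous and generate continuous flows, which is the category of~\cite{MSTW}. We do not claim that they can be made smooth. In dimensions below six we obtain the converse only after adding contracting directions.

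Section~\ref{sec:results} states the main results and their first applications, and Section~\ref{sec:prelim} provides the tools. The converse to Fuller's theorem is proved in Section~\ref{sec:remove}. Section~\ref{sec:comb} applies it to multivector fields.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main results and their applications}\label{sec:results}

Throughout, $M$ is a closed smooth manifold of dimension~$n$ and $N\subset M$ is compact. This covers compact regions of $\RR^n\subset S^n$. A vector field is identified with its image in~$TM$. A \emph{generator} is a continuous vector field whose solutions are unique in both time directions, so that it generates a continuous flow.

\subsection{Periodic orbits forced by an enclosure}

\begin{defn}[Enclosures and cycles]
An \emph{enclosure} is a compact set $K\subset TM$ which has convex fibers~$K_x$ and contains a smooth vector field. A \emph{$K$-curve} is a Lipschitz curve with $\dot\gamma(t)\in K_{\gamma(t)}$ almost everywhere. A \emph{$K$-cycle} is a pair $(\gamma,\tau)$, where $\tau>0$ and $\gamma\colon\RR\to M$ is a $\tau$-periodic $K$-curve. The set~$N$ is \emph{isolating} for~$K$ if $0\notin K_x$ for all $x\in N$, and no $K$-curve $\RR\to N$ meets~$\bd N$.
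\end{defn}

The period~$\tau$ need not be minimal. We usually write~$\gamma$ for $(\gamma,\tau)$ and~$\gamma^k$ for $(\gamma,k\tau)$. Let $\Lambda(K,N)$ be the space of $K$-cycles in~$N$, topologized by locally uniform convergence of curves and convergence of periods.

Suppose that~$N$ is isolating and that $\Omega\subset\Lambda(K,N)$ is compact and open. For a smooth field $X\subset K$, the $X$-cycles in~$\Omega$ have a Fuller index. It does not depend on~$X$, see Section~\ref{sec:fuller}, and we denote it by $\ind\Omega\in\mathbb Q$.

\begin{thm}[Converse to Fuller's theorem]\label{thm:A}
Let $n\ge6$, and let~$N$ be isolating for the enclosure~$K$. The following are equivalent:
\begin{itemize}
\item[(a)] Every compact open subset of $\Lambda(K,N)$ has index zero.
\item[(b)] Every neighborhood of~$K$ in~$TM$ contains a generator without periodic orbits in~$N$.
\end{itemize}
\end{thm}

The case $K=X$ and $N=M$ reads as follows.

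\begin{cor}[Uniform limits of aperiodic fields]
Let~$X$ be a nonsingular smooth vector field with flow~$\phi$ on a closed manifold of dimension at least six. Then~$X$ is a uniform limit of generators without periodic orbits if and only if every compact open subset of $\{(x,\tau)\mid\tau>0,\ \phi(x,\tau)=x\}$ has Fuller index zero.
\end{cor}

Adjoining an equation $\dot z=-z$ changes neither the cycles nor their indices. Hence we obtain a statement for all dimensions. It shows that a robust existence criterion which is insensitive to additional contracting directions cannot detect more than the Fuller index does.

\begin{cor}[Stable converse in every dimension]
Let~$N$ be isolating for~$K$, and let $n+k\ge6$. Adjoin the equation $\dot z=-z$ on the unit ball $B\subset\RR^k$, extended smoothly to~$S^k$. Then condition~(a) holds for~$K$ and~$N$ if and only if condition~(b) holds for the extended enclosure and $N\times B$.
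\end{cor}

\subsection{Periodic orbits forced by a multivector field}\label{sec:mvf}

Let~$N$ be a union of $n$-simplices, or \emph{toplexes}, of a smooth triangulation of~$M$. Their closed faces of dimension $n-1$ are called \emph{facets}. Suppose that some continuous vector field is transverse to all facets in~$N$. Each facet of a toplex~$\sigma$ is then an entrance or an exit facet. This information is equivalent to the multivector field of~\cite[Section~5.3]{MSTW}, in which the multivector of~$\sigma$ consists of the faces that lie in no exit facet.

We assume that every toplex in~$N$ has facets of both kinds, which means that its multivector is regular. We also assume that every solution through a point of~$\bd N$ leaves~$N$ immediately in forward or backward time. We then call~$N$ a \emph{regular block}. By~\cite[Section~5.4]{MSTW}, the closed support of an isolated invariant set of regular multivectors is such a block. A generator is \emph{compatible} if it crosses every facet in~$N$ transversally in the prescribed direction, and no toplex in~$N$ contains a full orbit. Thus the toplexes are bricks in the sense of~\cite{MSTW}.

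Consider the directed graph whose vertices are the toplexes in~$N$ and whose edges are their common facets. Let~$\xi$ be an $(n-2)$-simplex all of whose toplexes lie in~$N$. In a plane normal to~$\xi$, the adjacent facets become rays which bound sectors of angle less than~$\pi$, and the vector field is parallel to none of these rays. Hence the facets around~$\xi$ form two directed paths from a common \emph{source} toplex to a common \emph{sink}. A \emph{flip} replaces one of these two paths by the other.

A \emph{class} is an equivalence class of nonempty closed walks under flips and cyclic rotations. It is \emph{finite} if it contains only finitely many walks. Repeating a walk defines the powers~$c^k$, $k\ge1$, of a class~$c$.

We show in Section~\ref{sec:comb} that every cycle in~$N$ of a compatible field has a class. We also show that, for a finite class~$c$, the cycles of class~$c$ have the same Fuller index~$\ind c$ for all smooth compatible fields. Thus~$\ind c$ is an invariant of the multivector field. We call~$c$ \emph{essential} if it is finite and $\ind c\ne0$.

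\begin{thm}[Forced itineraries]\label{thm:B}
Let~$N$ be a regular block.
\begin{itemize}
\item[(i)] Every compatible field has a cycle in each essential class.
\item[(ii)] If $n\ge6$, then there is a compatible field such that the class of each of its cycles in~$N$ is a power of an essential class.
\end{itemize}
Hence for $n\ge6$ a class occurs for all compatible fields if and only if it is a power of an essential class. In particular, the multivector field forces a periodic orbit in~$N$ if and only if it has an essential class.
\end{thm}

The following consequence does not mention an index.

\begin{cor}[Forcing is uniform]
Let $n\ge6$. If every compatible field has a periodic orbit in~$N$, then there is a number~$m$ such that every compatible field has one which passes through at most~$m$ toplexes per period, counted with repetitions.
\end{cor}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
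\section{Preliminaries}\label{sec:prelim}

We embed~$M$ in a Euclidean space and let~$\pi$ be the nearest point retraction of a tubular neighborhood. We fix a smooth nonincreasing function $\beta\colon[0,\infty)\to[0,1]$ which equals~$1$ near~$0$ and vanishes on $[1,\infty)$.

\subsection{Basic notions for differential inclusions}

An \emph{open inclusion} is an open set $V\subset TM$ with nonempty convex fibers. For enclosures we write $K\Subset K'$ if $K\subset\inte K'$, in which case $\inte K'$ is an open inclusion. A \emph{$K$-homotopy} is either a path of $K$-cycles, or a continuous family of $K$-curves $[0,\tau_s]\to M$ with fixed endpoints and continuously varying duration $\tau_s>0$. A \emph{$V$-curve}, \emph{$V$-cycle}, or \emph{$V$-homotopy} is such an object for some enclosure $K\subset V$. We call~$N$ isolating for~$V$ if it is isolating for all these~$K$. Curves of different durations are compared after affine rescaling.

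\begin{lem}[Properties of enclosures]\label{lem:basic}
\begin{itemize}
\item[(i)] Every compact subset of an open inclusion~$V$ lies in the interior of an enclosure in~$V$. Every enclosure has a neighborhood basis of enclosures.
\item[(ii)] If Lipschitz curves~$\gamma_j$ converge locally uniformly, and every neighborhood of~$K$ contains their velocities for large~$j$, then the limit is a $K$-curve.
\item[(iii)] For $K\Subset K'$ there is an $\epsilon>0$ with the following property. If $\gamma_0,\gamma_1$ are $K$-curves with $|\gamma_0-\gamma_1|<\epsilon$, then $\pi((1-u)\gamma_0+u\gamma_1)$ is a $K'$-curve for every function $0\le u\le1$ with $|\dot u|\le1$. So is $\pi(\gamma_0+w)$ whenever $|w|,|\dot w|<\epsilon$.
\item[(iv)] A $K$-curve or $K$-homotopy can be made smooth in the interior of its parameter domain by an arbitrarily small change. The new velocities are arbitrarily close to~$K$, and they are close to a smaller enclosure on any given compact set near which the old ones belonged to it.
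\end{itemize}
\end{lem}

\begin{proof}
For~(i), construct a smooth field in~$V$ by a partition of unity, and take fiberwise convex hulls of small compact neighborhoods. Part~(ii) is the convergence theorem for convex inclusions~\cite[Section~1.4]{AC}. In~(iii) the new velocities are within~$O(\epsilon)$ of convex combinations of vectors of~$K$ based at $\epsilon$-close points. As $\epsilon\to0$, such combinations accumulate only at~$K$. The same observation proves~(iv): first smooth the duration, then convolve locally, combine by a partition of unity, and apply~$\pi$.
\end{proof}

We record some consequences. Let $K\Subset K'$. By rescaling and~(iii), all $K$-cycles near a given one are joined to it by small $K'$-homotopies, whose periods lie between the two given periods. The same holds for curves with fixed endpoints. In particular, $V$-homotopy classes are locally constant on the cycles of any enclosure in~$V$.

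Suppose that~$N$ is isolating for~$K$. By~(ii), it is isolating for a neighborhood of~$K$. The set $\Lambda(K,N)$ is open and closed among all $K$-cycles. Its periods are bounded away from zero, because cycles have mean velocity zero, and so cycles with periods tending to zero can accumulate only at points~$x$ with $0\in K_x$. By~(ii) and the Arzel\`a--Ascoli theorem, closed subsets of $\Lambda(K,N)$ with bounded periods are compact.

A smooth field is \emph{generic} if its zeros and periodic orbits are hyperbolic. Such fields are dense by the Kupka--Smale theorem~\cite{PM}. As its proof shows, the perturbation may be taken to vanish near finitely many given hyperbolic periodic orbits. The next lemma is the source of our assumption on the dimension.

\begin{lem}[General position]\label{lem:gp}
Let $n\ge6$. Consider a map~$a$ into~$M$ from a compact manifold of dimension at most two, possibly with corners, which is smooth on an open subset~$S$ of the interior. Each of the following can be achieved by replacing~$a$ by $\pi(a+w)$, where~$w$ is smooth, arbitrarily small, and zero outside~$S$.
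\begin{itemize}
\item[(i)] The set~$a(S)$ misses a given submanifold of dimension at most three.
\item[(ii)] For the flow~$\phi$ of a given generic field, $(p,r)\mapsto\phi(a(p),r)$ is an injective immersion of $S\times\RR$, and its image misses a given finite union of Lipschitz curves and compact smooth surfaces.
\end{itemize}
\end{lem}

\begin{proof}
Apply multijet transversality in the Baire space of all such~$w$. A point of the given submanifold on~$a(S)$, an orbit from~$a(S)$ to the given union, or an orbit joining the images of two different points of~$S$ imposes~$n$ conditions on at most five parameters. For Lipschitz curves the same count shows that the bad local translations form a null set. The zeros and the countably many periodic orbits are avoided in the same way. Finally, failure of the immersion property has codimension at least $n-2>2$.
\end{proof}

\subsection{The Fuller index}\label{sec:fuller}

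We use the following facts from~\cite{Fu,CM}.

\begin{prop}[Fuller]\label{prop:fuller}
Let~$X$ be a smooth field on a manifold. Every compact open subset of the space of $X$-cycles which contains no constant cycle has a rational index, with the following properties.
\begin{itemize}
\item[(i)] The index is additive, and the empty set has index zero.
\item[(ii)] Suppose that~$\gamma$ has multiplicity~$k$, and that its linearized Poincar\'e map~$\Phi$ over the full period does not have the eigenvalue~$1$. Then the set of time shifts of~$\gamma$ has index $k^{-1}\operatorname{sign}\det(I-\Phi)$.
\item[(iii)] Let $X_\lambda$, $0\le\lambda\le1$, be a smooth family. For a compact open subset of $\{(\gamma,\lambda)\mid\gamma\text{ is an $X_\lambda$-cycle}\}$ without constant cycles, the slices at $\lambda=0$ and $\lambda=1$ have the same index.
\end{itemize}
\end{prop}

Applying~(iii) to the segment between two smooth fields in~$K$ shows that~$\ind\Omega$ is well defined.

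\subsection{Finite alphabets}

Fix $K\Subset K^+\subset V$ and $L>0$. A \emph{piece} is a $K$-curve $\gamma\colon[a,b]\to M$ with $b-a\ge L$. For points $v,v'$ within distance~$\rho$ of $\gamma(a),\gamma(b)$, the \emph{bent piece} is $\pi(\gamma+w)$, where~$w$ is affine with $w(a)=v-\gamma(a)$ and $w(b)=v'-\gamma(b)$.

\begin{lem}[Bent pieces]\label{lem:bent}
The following hold for all sufficiently small $\rho>0$.
\begin{itemize}
\item[(i)] The bent piece is a $K^+$-curve. Its $V$-homotopy class $\langle\gamma;v,v'\rangle$ contains every $K^+$-curve on $[a,b]$ from~$v$ to~$v'$ which stays within~$4\rho$ of~$\gamma$. These classes are locally constant in $(\gamma,a,b)$ and compatible with concatenation.
\item[(ii)] Let $F\subset M$ be finite. There is a finite set~$E$ of bent pieces such that every bent piece with endpoints in~$F$ and duration at most~$4L$ is $K^+$-homotopic to a member of~$E$. The size of these homotopies can be prescribed to be arbitrarily small.
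\end{itemize}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:basic}(iii), the bent pieces are curves of an enclosure in $\inte K^+$, and sufficiently close $K^+$-curves with equal endpoints are $V$-homotopic. Since a concatenation of bent pieces stays within~$2\rho$ of the original curve, (i) follows. The bent pieces in~(ii) form a compact family, and we let~$E$ be a sufficiently dense finite subset.
\end{proof}

An \emph{alphabet} is a finite set~$E$ of curves on compact intervals, called \emph{letters}. A \emph{word} is a cyclic sequence of letters with matching endpoints. Up to a time shift it defines a cycle, called an \emph{$E$-cycle}. An \emph{exchange} replaces one or two consecutive letters by one or two letters forming a $V$-homotopic curve, in a word which has at least two further letters.

Let~$F$ be finite, and let~$\cA$ be a set of $K$-cycles with periods at least~$20L$. Suppose that we are given a relation ``$v\in F$ \emph{fits}~$\gamma\in\cA$ at time $t\in\RR/\tau\ZZ$'' such that:
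\begin{itemize}
\item it is open in $(\gamma,t)$ and implies $|v-\gamma(t)|<\rho$;
\item for each $(\gamma,t)$, some~$v$ fits.
\end{itemize}
Suppose also that~$E$ contains a representative of $\langle\gamma|_{[a,b]};v,v'\rangle$ whenever $L<b-a<4L$ and $v,v'$ fit~$\gamma$ at $a,b$. A \emph{marking} of~$\gamma$ is a cyclic sequence of times~$t_i$ whose gaps lie in $(L,4L)$. A \emph{model} of~$\gamma$ is a word $(e_i)$ with $e_i\in\langle\gamma|_{[t_i,t_{i+1}]};v_i,v_{i+1}\rangle$, for some marking and some points~$v_i$ which fit at~$t_i$.

\begin{lem}[From words to cycles]\label{lem:model}
Let~$\Theta$ be a finite set of words which is invariant under exchanges. If one model of $\gamma\in\cA$ lies in~$\Theta$, then all do. The cycles with this property form an open and closed subset of~$\cA$ with bounded periods.
\end{lem}

\begin{proof}
Changing one letter, changing one point~$v_i$, or deleting one mark changes the model by an exchange. A model remains a model when the marking or the cycle is perturbed slightly.

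The markings with~$k$ marks form a connected set, which is nonempty exactly when $kL<\tau<4kL$. If both~$k$ and $k+1$ are possible, then $(k+1)L<\tau<4kL$. In this case there is a marking with $k+1$ marks and two adjacent gaps in $(L,2L)$, and the mark between these gaps can be deleted. Hence all models of~$\gamma$ are related by exchanges, and membership in~$\Theta$ is locally constant on~$\cA$. The period of~$\gamma$ is less than~$4L$ times the length of any model.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Aperiodic flows via bridges and the Fuller index}\label{sec:remove}

In this section $n\ge6$. We fix an open inclusion~$U$ for which~$N$ is isolating, and all enclosures are contained in~$U$. We also fix a set~$\cC$ of $U$-cycles in~$N$, the cycles to be removed. We assume that~$\cC$ is invariant under $U$-homotopy, and that $\gamma^k\in\cC$ implies $\gamma\in\cC$. Put
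\[
\Lambda(K):=\Lambda(K,N)\cap\cC .
\]
This set is open and closed among all $K$-cycles. We call~$K$ \emph{null} if every compact open subset of~$\Lambda(K)$ has index zero. An enclosure which contains a null enclosure is itself null.

We first remove the orbits of bounded period. We then introduce bridges, use them to recover nullity at a finer scale, and pass to the limit.

\subsection{Orbits of bounded period}

An embedded closed curve of period~$\tau$ has tubular coordinates $(t,s,y)\in\RR\times\RR\times\RR^{n-2}$ with $(t+\tau,s,y)\sim(t,s,Ry)$, where~$R$ is the identity or a reflection. We consider the two \emph{normal forms}
\begin{equation}\label{eq:normal}
\dot t=1,\qquad \dot s=\mp s,\qquad \dot y=-y .
\end{equation}
Their central orbits have index~$\pm1$, respectively.

\begin{lem}[Normal form]\label{lem:normal}
Let~$\gamma$ be a hyperbolic cycle of multiplicity one of a smooth field~$X$. There are smooth fields~$Y_\eta$, converging uniformly to~$X$ as $\eta\to0$, which equal~$X$ outside the $\eta$-tube around~$\gamma$ and have the normal form of the same index near~$\gamma$. For small~$\eta$, the only $Y_\eta$-cycles in a fixed neighborhood of the cycle~$\gamma$ are its time shifts.
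\end{lem}

\begin{proof}
Put $w=(s,y)\in\RR^{n-1}$ and write
\[
X=f\cdot\bigl(\partial_t+(G_0(t)w+q(t,w))\,\partial_w\bigr),\qquad f(t,0)=1,\quad q=O(|w|^2).
\]
We claim that~$G_0$ can be joined to the linear system~$G_1$ of~\eqref{eq:normal} by a smooth path of systems~$G_u$ on the normal bundle, none of whose monodromies~$\Phi$ has the eigenvalue~$1$. A system is the same as a path of fundamental matrices. So it suffices to show that the matrices with given signs of $\det\Phi$ and $\det(I-\Phi)$ form a connected set, which contains a loop generating the fundamental group of the corresponding component of $GL(n-1,\RR)$.

Perturb~$\Phi$ to have simple eigenvalues and pass to real block diagonal form. A complex pair can be deformed to the block~$2I_2$ without meeting the eigenvalue~$1$. So can two real eigenvalues in the same one of the intervals $(-\infty,0)$, $(0,1)$, $(1,\infty)$. At most one unpaired eigenvalue remains in each interval, and the two signs and the dimension determine which intervals are occupied. The matrix is now diagonal, so the conjugating matrix can be chosen with positive determinant and deformed to~$I$. As $n-1\ge5$, there is a block~$2I_2$, and rotating it gives the required loop.

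Choose a function $u=u(|w|)\in[0,1]$ which equals~$1$ near~$0$, vanishes for $|w|\ge\eta$, and satisfies $|r u'(r)|\le\eta$. Set
\[
Y_\eta=(u+(1-u)f)\bigl(\partial_t+(G_u(t)w+(1-u)q)\,\partial_w\bigr).
\]
Suppose that $Y_\eta$-cycles with $w\ne0$ converge to~$\gamma$ along a sequence $\eta\to0$. Along them $\frac{d}{dt}\log|w|$ is bounded, so the oscillation of~$u$ is~$O(\eta)$. Hence a subsequence of $w/|w(0)|$ converges to a nonzero closed solution of one of the systems~$G_u$, a contradiction.
\end{proof}

\begin{prop}[Removing orbits of bounded period]\label{prop:finite}
Let~$K$ be null, $K\Subset K_1$, and $T>0$. Then $V:=\inte K_1$ contains a smooth field which has no cycle in~$\cC$ of period at most~$T$.
\end{prop}

\begin{proof}
Let $\tau_0>0$ be a lower bound for the periods in $\Lambda(K_1,N)$. For a $V$-cycle $(\gamma,\tau)$ in~$N$, let $\ell(\gamma)\le\infty$ be the supremum of the periods in its $V$-homotopy class. Define
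\[
\rk\gamma:=\begin{cases}\ell(\gamma)&\text{if }\ell(\gamma)\le T,\\ T+\tau&\text{if }\ell(\gamma)>T.\end{cases}
\]
The rank is continuous on the cycles in~$N$ of any enclosure in~$V$, and $\rk\gamma\le2T$ holds exactly when $\tau\le T$. From $\ell(\gamma^k)\ge k\ell(\gamma)$ we get
\begin{equation}\label{eq:rank}
\rk\gamma^k\ge\rk\gamma+\tau_0\qquad\text{for }k\ge2 .
\end{equation}

Let $b\le2T$, and call a cycle \emph{short} if it lies in~$\cC$ and has rank at most~$b$. By induction on~$b$ in steps of at most~$\tau_0$, we may assume that a smooth field $X\subset V$ has no cycle in~$\cC$ of rank at most $b-\tau_0$, and we have to remove its short cycles. By compactness the assumption survives small perturbations, so we take~$X$ generic. By~\eqref{eq:rank}, its short cycles have multiplicity one, and their proper iterates are not short. They form finitely many orbits.

\emph{Step 1: Pairing.} Consider a $V$-homotopy class with $\ell\le T$ which contains a short cycle. All $X$-cycles in it are short. The class meets $\Lambda(K')$ in a compact open set, where $K'\subset V$ is an enclosure containing~$K$ and~$X$. Since~$K'$ is null, the orbits in this class can be arranged in pairs of opposite index.

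If~$\gamma$ is short and $\ell(\gamma)>T$, we create a partner for it. Choose a smooth $V$-homotopic cycle~$\gamma'$ of period greater than~$T$, in the general position of Lemma~\ref{lem:gp}(ii). Let~$Z$ be the normal form around~$\gamma'$ whose index is opposite to that of~$\gamma$, and replace~$X$ by $X+\beta(|w|/\eta)(Z-X)$. For small~$\eta$ this field lies in~$V$ and has no new cycle of period at most~$T$. Otherwise a limit of such cycles would meet~$\gamma'$, follow~$X$ off~$\gamma'$, and have velocity in the segment $[X,Z]$ on~$\gamma'$. No $X$-orbit returns to~$\gamma'$, so the limit stays in~$\gamma'$. As~$X$ is nowhere tangent to~$\gamma'$, its velocity is~$Z$, and its period exceeds~$T$. This is a contradiction. We create all partners simultaneously.

\emph{Step 2: Normal forms.} Apply Lemma~\ref{lem:normal} to every short orbit~$\gamma$. New short cycles could accumulate only at iterates of~$\gamma$. Proper iterates are excluded by their rank, and~$\gamma$ itself by the lemma. After a further small perturbation away from the paired orbits, the field is generic and has the same short cycles. We again call it~$X$.

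\emph{Step 3: An invariant annulus.} Let $\gamma_0,\gamma_1$ be a pair with indices $+1,-1$, and shift the coordinate~$s$ near~$\gamma_1$ by one. Take a smooth $V$-homotopy from~$\gamma_0$ to~$\gamma_1$ with periods~$\tau(s)$, extended to an annulus
\[
A=\{(\theta,s)\in\RR/\ZZ\times[-c,1+c]\}.
\]
We arrange that near the \emph{collars} $|s|\le c$ and $|s-1|\le c$ it consists of the circles $s=\mathrm{const}$, $y=0$ of the normal forms. Here~$c$ is so small that orbits starting in a collar remain in the region of its normal form for $|t|\le T+1$. Apply Lemma~\ref{lem:gp}(ii) to the parts $c<s<1-c$ of all annuli at once, avoiding the collars. The annuli are then embedded and disjoint, and~$X$ is tangent to them only in the collars. Every orbit segment of duration at most~$T$ with both ends on the annuli lies in a collar.

Let $0<c'<c$ be small. Choose a smooth~$\mu(s)$ which equals~$-s$ for $s\le c'$, equals $s-1$ for $s\ge1-c'$, and satisfies $-2c'\le\mu<0$ on $(0,1)$. Take a tubular neighborhood of~$A$ with fiber coordinate~$y$ and a metric connection, both extending the normal coordinates along the collars. Using horizontal lifts, define
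\[
Z=\tau(s)^{-1}\partial_\theta+\mu(s)\,\partial_s-y\,\partial_y .
\]
For small~$c'$ this field lies in~$V$ near~$A$, and it equals~$X$ where $s\le c'$ or $s\ge1-c'$. Let $Y=X+\beta(|y|/\eta)(Z-X)$.

For small~$\eta$, the field~$Y$ has no new cycle of period at most~$T$. Indeed, as in Step~1, a limit of such cycles would stay in~$A$, meet $\{c'\le s\le1-c'\}$, and have velocity in $[X,Z]\cap TA$. But all these vectors satisfy $ds<0$ when $0<s<1$.

\emph{Step 4: Cancellation.} Choose a smooth~$\tilde\mu$ on $[-c',1+c']$ with $0<\tilde\mu\le2c'$, equal to~$\mu$ near both ends. Let~$\eta'$ be so small that $Y=Z$ on
\[
Q=\{-c'\le s\le1+c',\ |y|\le\eta'\},
\]
and add $\beta(|y|/\eta')(\tilde\mu-\mu)\partial_s$ to~$Y$ on~$Q$. The result lies in~$V$ if~$c'$ and~$\eta'$ are small. An orbit can leave~$Q$ only through $s=1+c'$. For small~$\eta$ it then follows the normal form near~$\gamma_1$, with~$s$ increasing, for time at least~$T$. So a cycle of period at most~$T$ which meets~$Q$ stays in~$Q$. Since~$|y|$ decays exponentially, such a cycle lies in $y=0$, where $\dot s=\tilde\mu>0$. This is impossible. Hence all short cycles have been removed, and none has been created.
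\end{proof}

\subsection{Fine enclosures and bridges}

Fix $T\ge2$ and $\delta>0$.

\begin{defn}[Fine enclosures]
An enclosure~$K$ is \emph{$(T,\delta)$-fine}, or simply \emph{fine}, if:
\begin{itemize}
\item[(F1)] its fibers have diameter less than~$\delta$;
\item[(F2)] any two $K$-curves on $[-1,1]$ which agree at~$0$ stay at distance less than~$\delta$;
\item[(F3)] $\Lambda(K)$ contains no cycle of period at most~$T$.
\end{itemize}
\end{defn}

By Lemma~\ref{lem:basic}, every fine enclosure lies in the interior of a fine enclosure, which can be taken arbitrarily close to it.

\begin{defn}[Successors and bridges]
Let~$E$ be an alphabet of $K$-curves. An enclosure~$K'$ is an \emph{$E$-successor} of~$K$ if the letters are $K'$-curves, and for every compact open $\Omega'\subset\Lambda(K')$ there is a compact open $\Omega\subset\Lambda(K)$ which has the same index and contains the same $E$-cycles.

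Let $K\subset V$. A \emph{bridge} for~$K$ in~$V$ is either a $V$-curve whose initial and final segments of duration $T+2$ are $K$-curves, or a $V$-homotopy of such curves which begins and ends with $K$-curves.
\end{defn}

The successor relation is transitive, and a successor need not contain~$K$. We shall construct successors which contain given bridges and are still fine. To keep them fine, we shrink them to a single vector field near a three-dimensional set. The next lemma shows that this does not disconnect families of cycles.

\begin{lem}[Avoiding a thin set]\label{lem:avoid}
Let $K_1\Subset K_2$, let~$P$ be a compact subset of a submanifold of dimension at most three, and let~$O_0$ be a neighborhood of~$P$. Then~$P$ has a neighborhood~$O_1$ with the following property. If an enclosure~$K'$ contains~$K_2$ over $M\setminus O_1$, and $\Omega'\subset\Lambda(K')$ is compact and open, then some compact open $\Omega_1\subset\Lambda(K_1)$ agrees with~$\Omega'$ on the $K_1$-cycles which miss~$O_0$.
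\end{lem}

\begin{proof}
Choose~$L$ so that all periods in $\cA:=\Lambda(K_1)$ are at least~$20L$. Apply Lemma~\ref{lem:bent} with $K=K_1$, $V=\inte K_2$, and $5\rho<\operatorname{dist}(P,M\setminus O_0)$. Let $F\subset M\setminus P$ be finite and $\rho/2$-dense, and let ``fits'' mean $|v-\gamma(t)|<\rho$. Take the alphabet of Lemma~\ref{lem:bent}(ii), and perturb its letters to miss~$P$.

Only finitely many pairs of curves occur in exchanges. For each pair choose a $V$-homotopy which misses~$P$, using Lemma~\ref{lem:gp}(i). Let~$O_1$ be contained in the $\rho$-neighborhood of~$P$ and disjoint from the letters and these homotopies.

The words whose cycles lie in~$\Omega'$ form a finite set~$\Theta$. It is invariant under exchanges, because the chosen homotopies are $K'$-homotopies. Lemma~\ref{lem:model} provides the compact open set~$\Omega_1$ of cycles with models in~$\Theta$. By gradual bending and Lemma~\ref{lem:bent}(ii), every $\gamma\in\cA$ is $V$-homotopic to a model within the $4\rho$-neighborhood of its image. If~$\gamma$ misses~$O_0$, this is a $K'$-homotopy. So in this case $\gamma\in\Omega'$ if and only if $\gamma\in\Omega_1$.
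\end{proof}

\begin{prop}[Inserting bridges]\label{prop:bridge}
Let~$K$ be a fine enclosure in an open inclusion $V\subset U$. Let an alphabet~$E$ of $K$-curves and finitely many bridges be given. Then~$K$ has a fine $E$-successor $K'\subset V$ such that:
\begin{itemize}
\item[(i)] each bridge which is a curve is $V$-homotopic to a $K'$-curve, which lies within any prescribed distance of it;
\item[(ii)] the two ends of each bridge which is a homotopy are $K'$-homotopic.
\end{itemize}
\end{prop}

\begin{proof}
Choose fine enclosures $K\Subset K_1\Subset K_2\subset V$ and a generic field $X\subset\inte K_1$.

\emph{Step 1: Coordinates.} Make the homotopies stationary near their two ends. Let~$S$ be the disjoint union of the interiors of the parameter domains of the bridges. Smooth the bridges on~$S$, and put them into the general position of Lemma~\ref{lem:gp}(ii), avoiding the letters and the boundaries of the bridges. We identify~$S$ with its image. Let~$t$ be the time parameter along the bridges and $Z=\partial_t$.

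By the definition of a bridge, there is a compact $B\subset S$ such that $Z\in\inte K_1$ on $S\setminus\inte B$, and such that the $Z$-orbits through~$B$ remain in~$S$ for times in $[-T,T]$. Let~$A'$ be a relatively compact open neighborhood in~$S$ of all these orbit segments. Choose a union $A\subset S$ of compact arcs and disks with $\cl A'\subset\inte A$, and a smooth $\kappa\colon A\to[0,1]$ which equals~$1$ on~$A'$ and vanishes near~$\partial A$.

For small $\epsilon>0$, the flow of~$X$ provides an embedded \emph{box}, disjoint from the letters, with coordinates
\[
(p,r,y),\qquad p\in A,\quad |r|\le T+3,\quad |y|\le\epsilon,\qquad X=\partial_r .
\]
Here $A=\{r=0,\,y=0\}$, and~$y$ has at least $n-3$ components. Extend~$Z$ to the box independently of $(r,y)$. We take $\epsilon<1$ so small that:
\begin{itemize}
\item $X+w\,\partial_y\in K_1$ on the box whenever $|w|\le2\epsilon$;
\item for $|r|\le\epsilon$ we have $Z\in V$, and also $Z\in K_1$ if $p\notin B$.
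\end{itemize}
Apply Lemma~\ref{lem:avoid} to
\begin{align*}
P&=\{p\in\cl A',\ |r|\le T+1,\ y=0\},\\
O_0&=\{p\in\inte A,\ |r|<T+2,\ |y|<\epsilon\},
\end{align*}
and obtain~$O_1$. Choose $0<\nu<\epsilon$ so small that
\[
O=\{p\in A',\ |r|<T+1,\ |y|<\nu\}
\]
lies in~$O_1$ and meets the bridges only in~$A'$. This is possible because the part of the bridges outside $\inte A$ is compact and misses~$P$.

\emph{Step 2: The new enclosure.} Fix $0<\eta<\nu$ and define
\[
Y=X+\kappa(p)\,\beta(|r|/\eta)\,\beta(|y|/\eta)\,(Z-X),\qquad
K'_x=\begin{cases}\{Y(x)\}&\text{if }x\in O,\\ (K_2)_x&\text{if }x\notin O.\end{cases}
\]
We have $Y\in K_1$ outside the subset $O_*=\{p\in B,\ |r|\le\eta,\ |y|\le\eta\}$ of~$O$. Therefore~$K'$ is an enclosure in~$V$ which contains~$Y$. The letters and the perturbed bridges consist of $K'$-curves, since $Y=Z$ on~$A'$. This proves~(i) and~(ii).

Along~$Y$, the coordinate~$y$ is constant, the coordinates~$t$ and~$r$ are nondecreasing, and $\dot t+\dot r=1$. Hence a $Y$-orbit through~$O_*$ remains in~$O$ for times in $[-T,T]$ and does not close up during this time. A $K'$-curve through a point of~$O_*$ coincides with this orbit on that time interval. A $K'$-curve which misses~$O_*$ is a $K_2$-curve. Thus (F2) and (F3) pass from~$K_2$ to~$K'$, and (F1) is clear.

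\emph{Step 3: Lifts.} The fields $Y_\lambda=X+\lambda(Y-X)$, $0\le\lambda\le1$, need not lie in~$K'$. Nevertheless, their cycles can be turned into $K'$-cycles. An orbit of~$Y_\lambda$ which meets the box crosses it from $r=-T-3$ to $r=T+3$ at a constant level~$y$. We call such a crossing a \emph{passage}.

To \emph{shift} a passage to a level~$y'$ with $|y'|\le\epsilon$, keep its coordinates $(p,r)$ and change the last coordinate as follows. It moves linearly from~$y$ to~$y'$ while $r\le-T-2$, equals~$y'$ while $|r|\le T+2$, and moves linearly back to~$y$ while $r\ge T+2$. The first and last parts are $K_1$-curves outside~$O_0$, and the whole shifted passage is a $V$-curve.

Call~$y'$ \emph{allowed} if the middle part is a $Y$-orbit. If~$\kappa$ vanishes at the entry point, then every level is allowed. Otherwise the allowed levels are the solutions of
\[
\beta(|y'|/\eta)=\lambda\,\beta(|y|/\eta).
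\]
They form a ball, a sphere, or a shell. In all cases the set of allowed levels is nonempty and connected.

A \emph{lift} of a $Y_\lambda$-cycle is obtained by shifting each of its passages to an allowed level. It is a $K'$-cycle of the same period, and it is $V$-homotopic to the original cycle. All lifts of a given cycle are $K'$-homotopic. Moreover, if $(\gamma_j,\lambda_j)\to(\gamma,\lambda)$, then any lifts of the~$\gamma_j$ have a subsequence which converges to a lift of~$\gamma$. Indeed, a limit of allowed shifts is an allowed shift. If a passage of~$\gamma$ is not a limit of passages, then it is a limit of $Y$-orbits outside the box, and its own level is allowed.

\emph{Step 4: The index.} Let $\Omega'\subset\Lambda(K')$ be compact and open. By Step~3, the pairs $(\gamma,\lambda)$ whose lifts lie in~$\Omega'$ form a compact open set of cycles of the family~$Y_\lambda$. At $\lambda=1$ every cycle is its own lift, so this slice has index $\ind\Omega'$.

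At $\lambda=0$, an $X$-cycle~$\gamma$ can be lifted by shifting all passages to levels with $|y'|=\epsilon$. This lift misses~$O_0$ and is $K_1$-homotopic to~$\gamma$. Hence it lies in~$\Omega'$ if and only if~$\gamma$ lies in the set~$\Omega_1$ of Lemma~\ref{lem:avoid}. Proposition~\ref{prop:fuller}(iii) gives $\ind\Omega'=\ind\Omega_1$. The set $\Omega=\Omega_1\cap\Lambda(K)$ has the same index as~$\Omega_1$. It contains the same $E$-cycles as~$\Omega'$, because the letters miss~$O_0$.
\end{proof}

\subsection{Orbits of all periods}

The next result is the inductive step of the construction.

\begin{prop}[Fine null enclosures]\label{prop:step}
If an open inclusion $V\subset U$ contains a null enclosure~$K$, then it contains a $(T,\delta)$-fine null enclosure for all $T\ge2$ and $\delta>0$.
\end{prop}

\begin{proof}
Choose $K\Subset K_1\Subset K_2\Subset K_3\Subset K_4\subset V$ and put $L=2T+6$. Fix~$\rho$ so small that Lemma~\ref{lem:bent} and Lemma~\ref{lem:basic}(iii), with $\epsilon=\rho$, apply to $K_3\Subset K_4$. Let~$\cA$ be the set of cycles in $\Lambda(K_2)$ of period at least~$20L$.

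\emph{Step 1: Removing enough orbits.} Every path component of~$\cA$ meets $\cA\cap\Lambda(K_1)$ in a relatively open, hence also closed, set. By compactness, only finitely many path components $\cA_1,\dots,\cA_m$ contain a $K_1$-cycle of period exactly~$20L$. Choose $T_1>20L$ larger than all periods in those~$\cA_i$ whose periods are bounded.

Proposition~\ref{prop:finite} gives a smooth field $X\subset K_1$ with no cycle in~$\cC$ of period at most~$T_1$. The enclosure~$X$ is fine, so there is a fine~$D$ with $X\Subset D\subset K_2$. Apply Lemma~\ref{lem:bent} to $X\Subset D$, with a constant $\rho_0<\rho/4$ and a finite $\rho_0$-dense set~$F_0$. We obtain an alphabet~$E_0$ of $D$-curves with the following property:
\begin{itemize}
\item[$(*)$] Every $\gamma\in\Lambda(X)$ is $D$-homotopic to an $E_0$-cycle $(e_i)$, with $e_i\in\langle\gamma|_{[t_i,t_{i+1}]};v_i,v_{i+1}\rangle$ for some marking and points $v_i\in F_0$. When parametrized to pass through~$v_i$ at time~$0$, the curve $e_{i-1}e_i$ stays at distance less than~$\rho$ from $\gamma(t_i+\cdot)$ on $[-T-3,T+3]$.
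\end{itemize}
We now insert bridges three times.

\emph{Step 2: Vertices.} Choose a finite $\rho/3$-dense set of $K_2$-curves on $[-T-3,T+3]$. Extend each at both ends by an $X$-orbit of duration $T+2$. The results are bridges for~$D$ in $\inte K_3$. Proposition~\ref{prop:bridge} yields a fine $E_0$-successor $D_1\subset K_3$ of~$D$, together with finitely many $D_1$-curves~$h_j$ such that every $K_2$-curve on $[-T-3,T+3]$ has distance less than~$\rho$ from one of them.

Let~$F$ consist of~$F_0$ and the points~$h_j(0)$. Say that $v\in F$ fits~$\gamma$ at~$t$ if some $D_1$-curve~$h$ with $h(0)=v$ satisfies
\[
|h(u)-\gamma(t+u)|<\rho\qquad\text{for }|u|\le T+3 .
\]
This is an open condition, and for all $\gamma\in\cA$ and all~$t$ some~$v$ fits.

\emph{Step 3: Letters.} Consider the classes $\langle\gamma|_{[a,b]};v,v'\rangle$ with $\gamma\in\cA$, $L<b-a<4L$, and $v,v'$ fitting at $a,b$. By Lemma~\ref{lem:bent}(ii) there are only finitely many. Each contains a bridge for~$D_1$ in~$V$. To see this, let $h,h'$ be the curves which show that $v,v'$ fit. Follow~$h$ from~$v$ for time $T+2$, interpolate to~$\gamma$ during one unit of time, follow~$\gamma$, and finish symmetrically with~$h'$. This $K_4$-curve lies in the required class by Lemma~\ref{lem:bent}(i).

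Proposition~\ref{prop:bridge} yields a fine $E_0$-successor $D_2\subset V$ of~$D_1$ and an alphabet $E\supset E_0$ of $D_2$-curves which represents all these classes. Every letter has duration greater than $T+2$. Now every $\gamma\in\cA$ has models, and the words in~$(*)$ are models.

\emph{Step 4: Exchanges.} For each pair $b_0,b_1$ of curves occurring in an exchange, choose a $V$-homotopy~$b_s$. For all letters $e_-,e_+$ with matching endpoints, $e_-b_se_+$ is a bridge for~$D_2$. Proposition~\ref{prop:bridge} yields a fine $E$-successor $D_3\subset V$ of~$D_2$ in which words related by an exchange define $D_3$-homotopic cycles.

\emph{Step 5: The enclosure~$D_3$ is null.} Let $\Omega_3\subset\Lambda(D_3)$ be compact and open. The words whose cycles lie in~$\Omega_3$ form a finite set which is invariant under exchanges. By Lemma~\ref{lem:model}, the cycles with models in~$\Omega_3$ form a compact, relatively open set $\Xi\subset\cA$.

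Since~$D_3$ is an $E_0$-successor of~$D$, there is a compact open $\Omega\subset\Lambda(D)$ which has the same index and the same $E_0$-cycles as~$\Omega_3$. By~$(*)$, the sets~$\Omega$ and~$\Xi$ contain the same $X$-cycles. Put
\[
\Xi_0=\bigl(\Xi\cap\Lambda(K_1)\bigr)\setminus(\cA_1\cup\dots\cup\cA_m).
\]
This set is compact and open in $\cA\cap\Lambda(K_1)$. It contains no cycle of period~$20L$, so it is open in $\Lambda(K_1)$.

If some~$\cA_i$ meets~$\Xi$, then it is contained in~$\Xi$. Its periods are therefore bounded, hence less than~$T_1$, and it contains no $X$-cycle. Thus~$\Xi_0$ and~$\Omega$ contain the same $X$-cycles. As~$K_1$ is null, we conclude that
\[
\ind\Omega_3=\ind\Omega=\ind\Xi_0=0 .\qedhere
\]
\end{proof}

\begin{thm}[Removing a family of cycles]\label{thm:remove}
Every neighborhood of a null enclosure contains a generator which has no cycle in~$\cC$.
\end{thm}

\begin{proof}
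Let~$K_0$ be an enclosure in the given neighborhood whose interior contains the null enclosure. Suppose that $\inte K_{j-1}$ contains a null enclosure. Proposition~\ref{prop:step} gives a null, $(j+1,1/j)$-fine enclosure in $\inte K_{j-1}$. We enlarge it to a $(j+1,1/j)$-fine enclosure $K_j\subset K_{j-1}$ which contains it in its interior.

By (F1), the compact set $Y=\bigcap_jK_j$ has exactly one point in each fiber, so it is a continuous vector field. Its solutions are $K_j$-curves for every~$j$. They are unique by (F2), and by (F3) none of them is a cycle in~$\cC$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Choose an open inclusion $U\supset K$ for which~$N$ is isolating, and let~$\cC$ consist of all $U$-cycles in~$N$. Then Theorem~\ref{thm:remove} shows that~(a) implies~(b).

The other implication is Fuller's argument. Suppose that $\ind\Omega\ne0$. In the space of all continuous closed curves, choose an open neighborhood~$\cO$ of~$\Omega$ whose members lie in~$N$ and have bounded periods, and whose closure contains no other $K$-cycles. By Lemma~\ref{lem:basic}(ii), there is an enclosure~$K'$ with $K\Subset K'\subset U$ which has no cycle on the boundary of~$\cO$. The $K'$-cycles in~$\cO$ then form a compact open set of index $\ind\Omega$. So every smooth field in~$K'$ has a cycle in this set. By approximation, so does every continuous field in $\inte K'$, and~(b) fails.
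\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Forced recurrence in combinatorial topological dynamics}\label{sec:comb}

Let~$N$ be a regular block as in Section~\ref{sec:mvf}, and let~$\Sigma$ be the union of its facets. We first define the class of a cycle and the index of a finite class. We then construct an enclosure in which all flips can be carried out, and apply Theorem~\ref{thm:remove} to it.

\subsection{Classes of cycles and their indices}

Let $W\subset TM$ consist of the vectors which cross every facet in~$N$ through their base point transversally in the prescribed direction. Since facets are closed, $W$ is an open inclusion. It imposes no condition off~$\Sigma$.

Consider a $W$-curve through $x\in\sigma$. If~$x$ lies in an exit facet of~$\sigma$, then the curve leaves~$\sigma$ immediately. Otherwise it immediately enters $\inte\sigma$. The analogous statement holds backward in time. This has three consequences:
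\begin{itemize}
\item no $W$-curve $\RR\to\sigma$ meets $\bd\sigma$;
\item no $W$-curve $\RR\to N$ meets $\bd N$;
\item a $W$-cycle in~$N$ meets~$\Sigma$ at isolated times, and changes its toplex at each of them.
\end{itemize}
We call the intervals between these times \emph{visits}.

A $W$-cycle in~$N$ which meets~$\Sigma$ but misses the $(n-2)$-skeleton has an itinerary, which is a closed walk. A $W$-homotopy between two such cycles can be perturbed to miss the $(n-3)$-skeleton and to meet the $(n-2)$-skeleton at finitely many points. Near each of these points the curves pass from a source to a sink, so the itinerary changes at most by a flip.

Every $W$-cycle in~$N$ which meets~$\Sigma$ therefore has a well-defined \emph{class}, namely the class of the itinerary of a small generic perturbation. It is invariant under $W$-homotopy, and thus locally constant on the cycles of each enclosure in~$W$. If the class is finite, then the number of visits per period is at most the length of its longest walk.

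For a compatible field the durations of visits are bounded, since otherwise a limit would give a full orbit in a toplex. Hence its cycles in a finite class~$c$ form a compact open set. For smooth~$X$ we denote the index of this set by $\ind(X,c)$. Compatible fields do not form a convex set, so the following statement needs an argument.

\begin{prop}[The index is combinatorial]\label{prop:index}
If~$c$ is finite and $X_0,X_1$ are smooth and compatible, then $\ind(X_0,c)=\ind(X_1,c)$.
\end{prop}

\begin{proof}
Let~$K\subset W$ be the enclosure with fibers $[X_0(x),X_1(x)]$, and let~$d$ bound the time which an orbit of~$X_0$ or~$X_1$ can spend in a toplex. Choose a smooth $\kappa\colon M\to[0,1]$ which equals~$1$ near~$\Sigma$. We take its support so close to~$\Sigma$ that every $K$-curve $[-1,1]\to N$ which lies in the support at time~$0$ meets~$\Sigma$. This is possible, since otherwise a limit curve would stay in a toplex and touch its boundary at time~$0$.

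We add a clock to the system. For $R>0$, choose a smooth $\psi\colon\RR\to[0,1]$ with $\psi(z)=1$ for $z\le R$ and $\psi(z)=0$ for $z\ge R+1$. On $M\times\RR$ consider
\[
\dot x=X_1(x)+\lambda\psi(z)\bigl(X_0(x)-X_1(x)\bigr),\qquad \dot z=1-\kappa(x)z,\qquad 0\le\lambda\le1 .
\]
Take the cycles whose $x$-component lies in~$N$ and has class~$c$. They satisfy
\begin{equation}\label{eq:clock}
z(t)=\int_{-\infty}^t\exp\Bigl(-\int_s^t\kappa(x(u))\,du\Bigr)\,ds>0 .
\end{equation}
Each meeting with~$\Sigma$ is surrounded by a time interval of fixed length on which $\kappa=1$. So~\eqref{eq:clock} bounds~$z$ in terms of the longest visit.

During a visit we have $\dot z=1$, except in its first and last unit of time. Hence visits last at most $R+d+3$. The cycles under consideration therefore form a compact open set, and their index does not depend on~$\lambda$.

For $\lambda=1$, the middle part of a visit splits into the phases $z\le R$, $R\le z\le R+1$, and $z\ge R+1$. These last at most $d$, $1$, and~$d$. Thus visits last at most $2d+3$, and~$z$ is bounded independently of~$R$. Choose~$R$ larger than this bound. Then the cycles at $\lambda=1$ are exactly the $X_0$-cycles of class~$c$, with~$z$ given by~\eqref{eq:clock}, and $\dot x=X_0(x)$ near them. At $\lambda=0$ the same holds with~$X_1$. In both cases the clock only adds a Floquet multiplier in $(0,1)$. By generic perturbation of the base field and Proposition~\ref{prop:fuller}, it does not change the index.
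\end{proof}

\subsection{An enclosure which realizes all flips}

Let $x_0,\dots,x_n$ be the barycentric coordinates of a toplex~$\sigma\subset N$. Let~$I$ and~$J$ be the sets of indices~$k$ for which $\{x_k=0\}$ is an entrance facet and an exit facet, respectively. Both sets are nonempty. On $\inte\sigma$ define
\[
H_\sigma=\frac1{|I|}\sum_{i\in I}\log x_i-\frac1{|J|}\sum_{j\in J}\log x_j .
\]
The coordinates $\log x_k$, taken modulo a common constant, identify $\inte\sigma$ with~$\RR^n$. In these \emph{logarithmic coordinates}, $H_\sigma$ is a nonzero linear function. Put
\[
U=\{(x,v)\in W\mid dH_\sigma(v)>0\text{ whenever }x\in\inte\sigma\text{ and }\sigma\subset N\}.
\]
This is an open inclusion. Indeed, near a vector of~$W$ based on $\bd\sigma$, every unbounded term of $dH_\sigma(v)$ tends to~$+\infty$. The set~$N$ is isolating for~$U$.

For every enclosure $K\subset U$, the time which a $K$-curve can spend in~$\sigma$ is bounded. Otherwise there would be a $K$-curve $\RR\to\sigma$. The closure of its image is a union of such curves, so it is a compact subset of $\inte\sigma$. There~$H_\sigma$ is bounded and increases at a definite rate, which is absurd. In particular, every generator in~$U$ is compatible. We fix a smooth field $X\subset U$.

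Points $x,x'\in\inte\sigma$ with $H_\sigma(x)<H_\sigma(x')$ are joined by a $U$-curve, namely the straight segment in logarithmic coordinates. Furthermore, $H_\sigma$ tends to~$-\infty$ at interior points of entrance facets, and to~$+\infty$ at interior points of exit facets. So, using short $X$-orbits at both ends, we can join the barycenter of any entrance facet of~$\sigma$ to the barycenter of any exit facet. Fix one such \emph{standard arc} for each pair of facets. Every closed walk then defines a \emph{standard cycle}.

\begin{lem}[Standard position]\label{lem:standard}
\begin{itemize}
\item[(i)] Consider two $U$-curves in~$\sigma$ with the same endpoints, each of which lies in $\inte\sigma$ or in the relative interior of a facet. Then the curves are $U$-homotopic.
\item[(ii)] If a $U$-curve in $\inte N$ crosses the relative interior of a facet, then a $U$-homotopy supported near the crossing time moves the crossing point to the barycenter.
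\end{itemize}
\end{lem}

\begin{proof}
The fibers of~$U$ are cones, so for~(i) we may parametrize both curves on $[0,1]$. Interpolate linearly in logarithmic coordinates, that is, take normalized geometric means of the barycentric coordinates. The derivative of~$H_\sigma$ is then interpolated linearly. Suppose that the initial point lies on the facet $x_i=0$. Near $t=0$, both curves have~$\dot x_i$ and $x_i/t$ between two positive constants, and the same follows for the geometric means. The other coordinates are bounded away from zero there. The final point is treated likewise. So all velocities lie in a compact subset of~$U$.

For~(ii), take points $x_-,x_+$ on the curve just before and just after the crossing. Let~$y$ move within the relative interior of the facet from the crossing point to the barycenter. Join~$x_-$ and~$x_+$ to the two ends of a short $X$-orbit through~$y$ by logarithmic segments. If this orbit is short enough, then the values of the functions~$H_\sigma$ are correctly ordered for all~$y$, and we obtain a $U$-homotopy. Its first curve is homotopic to the given one by~(i).
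\end{proof}

\begin{prop}[One enclosure suffices]\label{prop:enclosure}
There is an enclosure~$K$ with $X\subset K\subset U$ such that, for every class~$c$, all $X$-cycles of class~$c$ and all standard cycles of walks in~$c$ are $K$-homotopic.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:basic}(i), it suffices to construct all the homotopies with velocities in one compact subset of~$U$.

Apply Lemma~\ref{lem:bent} to~$X$, with small~$L$ and with $F\cap\Sigma=\emptyset$. It shows that all $X$-cycles in~$N$ are homotopic, within one enclosure in~$U$, to cycles over a finite alphabet. The letters which occur lie in $\inte N$. By a small perturbation and Lemma~\ref{lem:standard}(ii), we may assume that they meet~$\Sigma$ only at barycenters of facets. Now cut the resulting cycles at their crossings. Since visits have bounded duration, only finitely many different arcs arise. By Lemma~\ref{lem:standard}(i), each of them is homotopic to a standard arc. Thus finitely many further homotopies turn every $X$-cycle in~$N$ into a standard cycle of the same class.

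Next consider the flip at an $(n-2)$-simplex~$\xi$, together with an entrance facet of its source and an exit facet of its sink. Take a short $X$-orbit through an interior point of~$\xi$. At this point the function~$H_\sigma$ of the source tends to~$+\infty$, and that of the sink tends to~$-\infty$. Hence the orbit can be completed to a $U$-curve between the barycenters of the two chosen facets. Moving the short orbit to either side of~$\xi$ gives a homotopy between curves with the two itineraries of the flip. By Lemma~\ref{lem:standard}, these curves are homotopic to the corresponding concatenations of standard arcs. There are only finitely many such configurations, and they account for all flips of closed walks.
\end{proof}

\subsection{Periodic solutions via essential classes}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For~(i), let~$c$ be essential and~$Y$ compatible. Choose smooth fields~$Y_j$ which converge uniformly to~$Y$. For large~$j$ they lie in one enclosure in~$W$. The times which their orbits spend in a toplex are bounded uniformly for large~$j$, since otherwise~$Y$ would have a full orbit in a toplex. In particular, these fields are compatible. By Proposition~\ref{prop:index}, they have cycles of class~$c$, and the periods of these cycles are bounded. A subsequence converges to a $Y$-cycle of class~$c$.

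For~(ii), let~$\cC$ be the set of $U$-cycles in~$N$ whose class is not a power of an essential class. It is invariant under $U$-homotopy, and $\gamma^k\in\cC$ implies $\gamma\in\cC$. We claim that the enclosure~$K$ of Proposition~\ref{prop:enclosure} is null.

Let $\Omega\subset\Lambda(K)$ be compact and open, and suppose that it contains an $X$-cycle of class~$c$. Then it contains all $X$-cycles of class~$c$ and the standard cycles of all walks in~$c$. The periods in~$\Omega$ are bounded, so~$c$ is finite. Since~$c$ is not essential, we have $\ind c=0$. By compactness only finitely many classes occur in~$\Omega$, and additivity gives $\ind\Omega=0$.

Theorem~\ref{thm:remove} now provides a generator in~$U$ without cycles in~$\cC$. This generator is compatible, and the class of each of its cycles in~$N$ is a power of an essential class.
\end{proof}

\end{document}
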